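\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\def\ot{\otimes}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\sw#1{_{(#1)}}
\def\KK{\mathbb K}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\id{\mathrm{id}}
\def\Hom{\mathrm{Hom}}
\def\crg{\mathbf{Crg}}
\def\cdga{\mathbf{CDGA}}
\def\Ch{\mathbf{ChAlg}}
\def\Cur{\mathbf{Cur}}
\def\Con{\mathbf{Con}}
\def\Div{\mathbf{Div}}
\def\Com{\mathbf{Comod}}
\def\Ctr{\mathbf{Contra}}
\def\Kl{\mathbf{Kl}}
\def\Ho{\mathbf{Ho}\,}
\def\bK{\mathbf K}
\def\bD{\mathbf D}

\begin{document}

\title{Corings, chain algebras and integrable connections}
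\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T15; 16E45; 18G80}

\begin{abstract}
Brzezi\'nski's equivalence between corings with surjective counits and semi-free curved differential graded algebras is extended to all corings. These form an explicitly described full coreflective subcategory of the category of chain algebras. The accompanying constructions of integrable $\ZZ$-connections from comodules and of integrable $\ZZ$-divergences from contramodules are shown to induce equivalences of triangulated categories. In particular, integrable $\ZZ$-connections and integrable $\ZZ$-divergences over the algebra of any coring have equivalent homotopy categories. No flatness or finiteness conditions are needed.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Roiter \cite{Roi} identifies semi-free differential graded algebras with corings that have a chosen grouplike element, and comodules then become flat connections \cite{Brz:gro}. Brzezi\'nski \cite{Brz} showed that, if curvature is allowed, it is enough for the counit to be surjective. He also matched complexes of comodules with those integrable $\ZZ$-connections which have no components of form degree two or more, and he constructed integrable $\ZZ$-divergences from complexes of contramodules. This paper has two goals. One is to remove the condition on the counit, which excludes, for instance, the comatrix coring of every finitely generated projective module that is not a generator. The other is to account for \emph{all} integrable $\ZZ$-connections and $\ZZ$-divergences, and all homotopy classes of maps between them, in terms of the coring.

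Apart from \cite{Brz}, the closest earlier work is that of Positselski. From him we take the description of curved algebras as acyclic differential graded algebras \cite{Pos:rel}, and the notions of coderived, contraderived and absolute derived category. For a coalgebra over a field, the triangulated equivalences below are part of his Koszul triality \cite[Section~6.7]{Pos:two}. That theory also covers curved differential graded coalgebras, which are not treated here. Over a noncommutative base ring, he proved Koszul duality under finite projectivity assumptions in \cite{Pos:rel}, and derived comodule-contramodule correspondences for flat corings in \cite[Appendix~B]{Pos:con}. The related notion of an $A_\infty$-comodule is applied to homotopy descent in \cite{AO}, and is studied together with co-Kleisli categories in \cite{AAL}. The results of the present paper hold for an arbitrary coring over an arbitrary algebra, and for unbounded complexes.

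Section~2 sets up curved modules, connections and divergences over a \emph{chain algebra}, that is, an $\NN$-graded algebra with a differential of degree $-1$. In Section~3 we attach to an $A$-coring $C$ the chain algebra $Q(C)=T_A(C)/(\Delta(C))$, whose differential is given by the counit. Theorem~\ref{thm.main} shows that $Q$ is fully faithful, determines its image, and recovers the main theorem of \cite{Brz} as the acyclic case. Passing to chain algebras is not a matter of taste: the functor of \cite{Brz} has no extension to all corings with values in curved differential graded algebras. We also show that $Q$ has a right adjoint. As a result, finitely generated projective modules with integrable connections over \emph{any} curved differential graded algebra, semi-free or not, are comodules over a universal coring.

Sections~4 and 5 deal with representations. Their outcome, Theorem~\ref{thm.all}, is a chain of triangulated equivalences
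$$
\bD^{\rm co}(C|A)\simeq \Ho\Con(R)\simeq \bD^{\rm abs}(R|A)\simeq \Ho\Div(R)\simeq \bD^{\rm ctr}(C|A)
$$
for $R=Q(C)$. The second and fourth terms are the homotopy categories of integrable $\ZZ$-connections and $\ZZ$-divergences. The others are derived categories of comodules, curved modules and contramodules, formed with respect to $A$-split exact sequences. It follows that, over a semi-free curved differential graded algebra, the higher components of an integrable $\ZZ$-connection or $\ZZ$-divergence can always be removed by a homotopy equivalence.

We work with unital associative algebras over a commutative ring $\KK$. Modules are right modules, an unadorned $\ot$ means $\ot_A$, and $|m|$ is the degree of $m$. Commutators are graded, and $M[1]^n=M^{n+1}$. Summation is implicit in $\Delta(c)=c\sw1\ot c\sw2$ and $\varrho(m)=m\sw0\ot m\sw1$. An exact sequence is \emph{$A$-split} if it splits as a sequence of graded $A$-modules. Statements in \cite{Brz} are numbered as in the arXiv version.

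\section{Preliminaries on chain algebras and corings}

This section introduces the objects to be compared and relates them to those of \cite{Brz}.

\subsection{Chain algebras and their curved modules}

\begin{definition}[\cite{Pos:non}]
A \emph{curved differential graded algebra} $(B,d,\gamma)$ is an $\NN$-graded algebra with a graded derivation $d$ of degree one and an element $\gamma\in B^2$, such that $d^2=[\gamma,-]$ and $d\gamma=0$. A morphism to $(B',d',\gamma')$ is a graded algebra map $f$ together with $\omega\in B'^1$, such that
$$
f(db)=d'f(b)+[\omega,f(b)],\qquad f(\gamma)=\gamma'+d'\omega+\omega^2 .
$$
The resulting category is $\cdga$. The algebra is \emph{semi-free} if $B=T_{B^0}(B^1)$.

A \emph{module} over $(B,d,\gamma)$ is a graded $B$-module $N$ with a degree-one map $d_N$ which obeys the Leibniz rule and satisfies $d_N^2(n)=-n\gamma$. Put $A=B^0$. Modules with underlying graded module $M\ot B$ are \emph{integrable $\ZZ$-connections} \cite{Blo,Brz}, and those with underlying graded module $\Hom_A(B,M)$ are \emph{integrable $\ZZ$-divergences} \cite{Brz}. Here $M$ is a graded $A$-module,
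$$
\Hom_A(B,M)^n=\prod_i\Hom_A(B^i,M^{n+i}),\qquad (\xi b)(b')=\xi(bb').
$$
\end{definition}

\begin{definition}
A \emph{chain algebra} is an $\NN$-graded algebra $R$ with a $\KK$-linear graded derivation $\pa$ of degree $-1$ such that $\pa^2=0$. With graded algebra maps commuting with $\pa$, chain algebras form a category $\Ch$. We write $A=R^0$.
\end{definition}

The map $\pa$ is $A$-bilinear. Since homology is a unital algebra, $R$ is acyclic precisely when $\pa x=1$ for some $x\in R^1$. In that case, with $B=\ker\pa$, the Leibniz rule for $xr$ and $rx$ gives
\begin{equation}\label{split}
R=B\oplus xB=B\oplus Bx,
\end{equation}
and multiplication by $x$ on either side is injective on $B$. We use the following result of Positselski.

\begin{lemma}[{\cite[Section~4]{Pos:rel}}]\label{lem.pos}
Choose $x$ with $\pa x=1$ in each acyclic chain algebra. Then
$$
R\mapsto(\ker\pa,[x,-],x^2),\qquad (f:R\to R')\mapsto (f|_{\ker\pa},\,f(x)-x')
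$$
is an equivalence from the category of acyclic chain algebras to $\cdga$. Its inverse adjoins to $(B,d,\gamma)$ an element $x$ subject to $[x,b]=db$ and $x^2=\gamma$.
\end{lemma}

The next definition is an instance of the construction $\mathrm{DG}^\natural$ of \cite[Section~3]{Pos:two}.

\begin{definition}
A \emph{chain module} over $R$ is a $\ZZ$-graded $R$-module $P$ with a $\KK$-linear map $\pa$ of degree $-1$ such that $\pa^2=0$ and $\pa(pr)=\pa(p)r+(-1)^{|p|}p\,\pa r$. A \emph{curved module} is a chain module with an $R$-linear map $\rho$ of degree one such that
$$
\pa\rho+\rho\pa=\id,\qquad \rho^2=0 .
$$
A morphism of degree $k$ is an $R$-linear map $f$ of degree $k$ with $\pa f=(-1)^kf\pa$. Its differential is $df=\rho f-(-1)^kf\rho$. This defines a differential graded category $\Cur(R)$.
\end{definition}

For any $R$-linear map $f$ of degree $k$ between chain modules, $\pa f-(-1)^kf\pa$ is again $R$-linear. We use this repeatedly to check identities on generators.

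\begin{definition}
For a graded $A$-module $M$, make $M\ot R$ and $\Hom_A(R,M)$ into chain modules by
$$
\pa(m\ot r)=(-1)^{|m|}m\ot\pa r,\qquad \pa\xi=-(-1)^{|\xi|}\xi\circ\pa .
$$
A curved module is an \emph{integrable $\ZZ$-connection} if its chain module is of the first form, and an \emph{integrable $\ZZ$-divergence} if it is of the second. The corresponding full subcategories of $\Cur(R)$ are $\Con(R)$ and $\Div(R)$.
\end{definition}

The shift $P[1]$ carries $-\pa$ and $-\rho$. The cone of a closed degree-zero morphism $f:P\to P'$ is the chain module $P'\oplus P[1]$ with $\rho(p',p)=(\rho p'+fp,-\rho p)$. All three categories are closed under these operations, so their homotopy categories, denoted by $\Ho$, are triangulated. Differential graded functors between such categories induce triangulated functors \cite{BK}.

\begin{lemma}\label{lem.dict}
Let $R$ be acyclic and let $(B,d,\gamma)$ be as in Lemma~\ref{lem.pos}. Then
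$$
P\mapsto N=\ker\pa,\qquad d_N(n)=\rho(n)-(-1)^{|n|}nx,
$$
is a differential graded equivalence from $\Cur(R)$ to the category of modules over $(B,d,\gamma)$. Up to isomorphism, it matches the two notions of integrable $\ZZ$-connection, and the two notions of integrable $\ZZ$-divergence.
\end{lemma}
\begin{proof}
In a chain module, $(-1)^{|p|}p=\pa(px)-\pa(p)x$, and $\pa(nx)=(-1)^{|n|}n$ for $n\in N$. By \eqref{split}, the map $N\ot_BR\to P$ is therefore bijective. So $P\mapsto N$ and $N\mapsto N\ot_BR$ are inverse equivalences between chain modules and graded $B$-modules, for morphisms of all degrees.

An $R$-linear map $\rho$ is the same as a $B$-linear map $N\to P$, and $B$-linearity is the Leibniz rule for $d_N$. The condition $\pa\rho+\rho\pa=\id$ says that $d_N(N)\subseteq N$. When it holds, $\rho^2(n)=d_N^2(n)+n\gamma$. In $d_{N'}f-(-1)^kfd_N$ the terms containing $x$ cancel, leaving $df$. This proves the first assertion.

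Finally, $(M\ot B)\ot_BR=M\ot R$. The cycles of $\Hom_A(R,M)$ are the maps vanishing on $\pa R=B$. Hence $\xi\mapsto(-1)^{|\xi|}\xi\circ\pa$ is a $B$-linear bijection of degree $-1$ from $\Hom_A(B,M)$ onto these cycles, which thus form the module $\Hom_A(B,M[1])$.
\end{proof}

Now let $R$ be arbitrary. In a curved module, $\pa\rho$ and $\rho\pa$ are complementary $A$-linear idempotents, so
$$
P=\pa P\oplus\rho P,\qquad \pa P=\ker\pa,\qquad\rho P=\ker\rho .
$$
Let $\overline P=P/\rho P$, a graded $R$-module, and let $\sigma:\overline P\to\ker\pa$ be the $A$-linear bijection induced by $\pa\rho$. Applying $\id=\pa\rho+\rho\pa$ to $\sigma(n)r$ gives
\begin{equation}\label{sigma}
\sigma(n)r=\sigma(nr)+(-1)^{|n|}\rho\sigma(n\,\pa r).
\end{equation}

\begin{lemma}\label{lem.bar}
\begin{enumerate}
\item The functor $P\mapsto\overline P$ is an equivalence from curved modules and closed degree-zero morphisms to graded $R$-modules.
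\item If $\overline P$ admits the structure of a chain module, then $P$ is contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a graded $R$-module $N$, put $\widetilde N=N\oplus N[-1]$ with
\begin{gather*}
(n,n')r=(nr,\;n'r+(-1)^{|n|}n\,\pa r),\\
\pa(n,n')=(n',0),\qquad \rho(n,n')=(0,n).
\end{gather*}
The action is associative by the Leibniz rule in $R$, and $\widetilde N$ is a curved module with $\widetilde N/\rho\widetilde N=N$. For $N=\overline P$, equation \eqref{sigma} shows that $(n,n')\mapsto\sigma(n)+\rho\sigma(n')$ is a natural isomorphism $\widetilde N\to P$.

(2) Let $\pa_N$ make $N$ a chain module, and put $h(n,n')=(n'-\pa_Nn,\pa_Nn')$. Both $h((n,n')r)$ and $h(n,n')r$ are equal to
$$
\big((n'-\pa_Nn)r,\;\pa_N(n')r-(-1)^{|n|}(n'-\pa_Nn)\pa r\big).
$$
Also $\pa h=-h\pa$ and $\rho h+h\rho=\id$. So $h$ contracts $\widetilde N$.
\end{proof}

Call a short sequence of curved modules and closed degree-zero morphisms \emph{$A$-split exact} if its image under $P\mapsto\overline P$ is so. The total modules (iterated cones) of these sequences generate a thick subcategory of $\Ho\Cur(R)$, whose objects we call \emph{absolutely $A$-acyclic}. The Verdier quotient by this subcategory is $\bD^{\rm abs}(R|A)$.

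\begin{lemma}\label{lem.test}
Let $f:P\to P'$ be closed of degree zero. Suppose that $\overline f$ is the component $\overline P\to\overline{P'}$ of an $A$-split exact sequence of graded $R$-modules of one of the forms
\begin{enumerate}
\item[(a)] $0\to\overline P\to\overline{P'}\oplus Y\to Z\to0$,
\item[(b)] $0\to Z\to\overline P\oplus Y\to\overline{P'}\to0$,
\end{enumerate}
where $Y$ and $Z$ admit chain module structures. Then the cone of $f$ is absolutely $A$-acyclic. If moreover $Z\cong M\ot R$ in case {\rm(a)}, or $Z\cong\Hom_A(R,M)$ in case {\rm(b)}, then $f$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.bar}, the sequence lifts to an $A$-split exact sequence of curved modules in which $\widetilde Y$ and $\widetilde Z$ are contractible. This gives a distinguished triangle in $\bD^{\rm abs}(R|A)$, so $f$ is invertible there.

By the adjunctions between restriction and (co)induction, an $A$-split epimorphism onto $M\ot R$ splits over $R$, and so does an $A$-split monomorphism from $\Hom_A(R,M)$. Under the additional hypothesis the lifted sequence therefore splits, and $f$ is invertible in $\Ho\Cur(R)$.
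\end{proof}

\subsection{Corings and their representations}

An \emph{$A$-coring} is an $A$-bimodule $C$ with a coassociative bimodule map $\Delta:C\to C\ot C$ and a bilinear counit $\eps:C\to A$; see \cite{BW}. A morphism to an $A'$-coring $C'$ is an algebra map $f_0:A\to A'$ with an $A$-bimodule map $f_1:C\to C'$, compatible with comultiplications and counits. The category of corings is $\crg$.

A \emph{comodule} is an $A$-module with a coassociative counital $A$-linear map $\varrho:M\to M\ot C$. A \emph{contramodule} is an $A$-module with an $A$-linear map $\alpha:\Hom_A(C,M)\to M$ such that
$$
\alpha(m\eps)=m,\qquad \alpha\big(c\mapsto\alpha(c'\mapsto\zeta(c\ot c'))\big)=\alpha(\zeta\circ\Delta)
$$
for all $\zeta\in\Hom_A(C\ot C,M)$. Here $m\eps$ is the map $c\mapsto m\eps(c)$. The two categories are denoted by $\Com_C$ and $\Ctr_C$.

For an $A$-module $N$, the map $\Delta$ makes $N\ot C$ a comodule and $\Hom_A(C,N)$ a contramodule. There are natural bijections
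\begin{align}
\Com_C(M,N\ot C)&\cong\Hom_A(M,N), &\varphi&\mapsto(N\ot\eps)\varphi,\label{cofree}\\
\Ctr_C(\Hom_A(C,N),M)&\cong\Hom_A(N,M), &\varphi&\mapsto[n\mapsto\varphi(n\eps)].\label{free}
\end{align}
Their inverses send $g$ to $(g\ot C)\varrho$ and to $\xi\mapsto\alpha(g\circ\xi)$, respectively.

The \emph{Kleisli category} $\Kl_C$ has $A$-modules as objects. Its morphisms $N\to N'$ are the $A$-linear maps $N\ot C\to N'$, composed by
$$
(g\circ f)(n\ot c)=g(f(n\ot c\sw1)\ot c\sw2).
$$
By \eqref{cofree} and \eqref{free}, the assignments $N\mapsto N\ot C$ and $N\mapsto\Hom_A(C,N)$ embed $\Kl_C$ fully faithfully in $\Com_C$ and $\Ctr_C$; see \cite{BBW}. They send a morphism $f$ to
$$
n\ot c\mapsto f(n\ot c\sw1)\ot c\sw2,\qquad \xi\mapsto[c\mapsto f(\xi(c\sw1)\ot c\sw2)] .
$$

We write $\bK$ for the homotopy category of unbounded complexes. The following is Positselski's definition \cite{Pos:two}, applied to $A$-split exact sequences.

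\begin{definition}
The \emph{$A$-coacyclic} complexes form the smallest strictly full triangulated subcategory of $\bK(\Com_C)$ which is closed under direct sums and contains the total complexes of all $A$-split short exact sequences of complexes. The Verdier quotient is $\bD^{\rm co}(C|A)$. Using $\bK(\Ctr_C)$ and direct products instead, one obtains the \emph{$A$-contraacyclic} complexes and $\bD^{\rm ctr}(C|A)$.
\end{definition}

\section{Corings and Roiter algebras}

Here the category of all corings is identified with a full coreflective subcategory of $\Ch$.

\subsection{From corings to chain algebras...}

\begin{definition}
A chain algebra $R$ is a \emph{Roiter algebra} if the maps
$$
\theta_n:R^n\ot R^1\to R^{n+1}\oplus R^n,\qquad r\ot c\mapsto(rc,\;r\,\pa c),
$$
are bijective for all $n\ge1$.
\end{definition}

\begin{proposition}\label{prop.Q}
For an $A$-coring $C$, let $Q(C)$ be the quotient of $T_A(C)$ by the ideal generated by $\Delta(C)$. The counit extends to a differential which makes $Q(C)$ a Roiter algebra, and $Q$ is a functor $\crg\to\Ch$.
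\end{proposition}
\begin{proof}
Extend $\eps$ to a graded derivation $\pa$ of $T_A(C)$ of degree $-1$. Then $\pa^2$ is a derivation vanishing on generators, so it is zero. Since
$$
\pa\Delta(c)=\eps(c\sw1)c\sw2-c\sw1\eps(c\sw2)=0,
$$
$\pa$ descends to $R=Q(C)$. A morphism of corings induces a map of tensor algebras which preserves $\pa$ and the relations, so $Q$ is a functor.

Let $n\ge1$. By coassociativity, applying $\Delta$ to the last factor of $C^{\ot n}$ induces a map $\lambda_n:R^n\to R^n\ot C$. By right exactness of the tensor product, multiplication identifies the cokernel of $\lambda_n$ with $R^{n+1}$. Moreover $(R^n\ot\eps)\lambda_n=\id$. The two components of $\theta_n$ are thus a cokernel and a retraction of $\lambda_n$, and so $\theta_n$ is bijective.
\end{proof}

As a complex, $Q(C)$ is the normalisation of the standard augmented simplicial object of the comonoid $C$. Its homology in degree zero is $A/\eps(C)$.

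\subsection{...and in the opposite direction}

For $x\in C$ with $\eps(x)=1$, let $T(C,x)$ be the curved differential graded algebra of \cite[Theorem~3.1]{Brz}. It is the tensor algebra of $C^+=\ker\eps$ with
\begin{equation}\label{brz}
da=xa-ax,\qquad dv=x\ot v-\Delta(v)+v\ot x,\qquad\gamma=x\ot x-\Delta(x),
\end{equation}
for $a\in A$ and $v\in C^+$. The functor $T$ sends $(f_0,f_1)$ to the induced algebra map together with $\omega=f_1(x)-x'$.

\begin{theorem}\label{thm.main}
\begin{enumerate}
\item The functor $Q$ is an equivalence from $\crg$ to the full subcategory of Roiter algebras in $\Ch$.
\item The counit of $C$ is surjective if and only if $Q(C)$ is acyclic. An acyclic chain algebra is a Roiter algebra if and only if its curved differential graded algebra is semi-free.
\item On corings with surjective counits, the composite of $Q$ with the equivalence of Lemma~\ref{lem.pos} is isomorphic to $T$.
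\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $R$ be a Roiter algebra. Put
$$
C=R^1,\qquad\eps=\pa|_C,\qquad\Delta(c)=\theta_1^{-1}(0,c).
$$
These are bimodule maps. By construction $c\sw1c\sw2=0$ and $c\sw1\eps(c\sw2)=c$. Applying $\pa$ to the first identity gives $\eps(c\sw1)c\sw2=c$. The bijection $(\theta_2\oplus\id)(\theta_1\ot C)$ is
\begin{gather*}
C^{\ot3}\to R^3\oplus R^2\oplus(C\ot C),\\
u\ot v\ot w\mapsto(uvw,\;uv\eps(w),\;u\eps(v)\ot w).
\end{gather*}
It takes both $(\Delta\ot C)\Delta(c)$ and $(C\ot\Delta)\Delta(c)$ to $(0,0,\Delta(c))$. Hence $C$ is a coring. Morphisms of chain algebras commute with the $\theta_n$, so this construction is functorial.

In $Q(C)$ we have $\theta_1\Delta(c)=(0,c)$, so the construction applied to $Q(C)$ returns $C$. Conversely, for a Roiter algebra $R$, the identity maps of $R^0$ and $R^1$ extend to a natural morphism $Q(R^1)\to R$. If it is bijective in degree $n\ge1$, then it is bijective in degree $n+1$, because $\theta_n$ is bijective for both algebras. Hence it is an isomorphism.

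(2) Surjectivity of $\eps$ and acyclicity of $Q(C)$ both mean that $1\in\eps(C)$. Now let $R$ be any chain algebra with $\pa x=1$, and put $B=\ker\pa$. As a left module $R^1=Ax\oplus B^1$. So elements of $R^n\ot R^1$ can be written uniquely as $r\ot x+t$, with $t\in R^n\ot B^1$, and
$$
\theta_n(r\ot x+t)=(rx+\mu(t),\,r),
$$
where $\mu:R^n\ot B^1\to R^{n+1}$ is multiplication. Thus $\theta_n$ is bijective exactly when $\mu$ is.

Under the decomposition of right modules $R^n=B^n\oplus xB^{n-1}$, the map $\mu$ is the direct sum of the multiplications $B^n\ot B^1\to B^{n+1}$ and $B^{n-1}\ot B^1\to B^n$. These are bijective for all $n\ge1$ exactly when $B=T_A(B^1)$.

(3) For $R=Q(C)$ we have $B^1=C^+$. By (2), the map $T_A(C^+)\to Q(C)$ is an isomorphism onto $B$. Since $\Delta(C)$ vanishes in $Q(C)$, it takes the three expressions in \eqref{brz} to $[x,a]$, $[x,v]$ and $x^2$. The formulae on morphisms are identical.
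\end{proof}

Thus the equivalence of \cite[Theorem~3.11, Corollary~3.12]{Brz} is the restriction of $Q$ to the acyclic case. One cannot extend it without enlarging the target category.

\begin{corollary}
If $\KK\neq0$, there is no functor $\crg\to\cdga$ whose restriction to corings with surjective counits is isomorphic to $T$.
\end{corollary}
\begin{proof}
Let $C$ be the $\KK$-coalgebra with a basis of grouplike elements $g_i$, $i\in\ZZ$, and let $s$ be the automorphism $g_i\mapsto g_{i+1}$. The morphism from the zero $\KK$-coring to $C$ is unchanged by composition with $s$. By Lemma~\ref{lem.pos} and Theorem~\ref{thm.main}(3), a functor as in the statement would give an acyclic chain algebra $S$ and a morphism $f:S\to Q(C)$ with $Q(s)f=f$. Take $y\in S^1$ with $\pa y=1$. Then $f(y)\in C$ is $s$-invariant, hence zero. This contradicts $\eps(f(y))=1$.
\end{proof}

\begin{example}
Let $I$ be an ideal of $A$ for which multiplication $I\ot I\to I$ is bijective. The inverse of this map and the inclusion $I\subseteq A$ make $I$ a coring. Its Roiter algebra is $A\oplus I$, concentrated in degrees $0$ and $1$. It is acyclic only if $I=A$.
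\end{example}

Chain algebras which are not Roiter algebras also determine corings. The next result is in the spirit of the extended bar construction over a field; see \cite{GL}.

\begin{theorem}\label{thm.adjoint}
\begin{enumerate}
\item The functor $Q:\crg\to\Ch$ has a right adjoint $U$, and $U(R)$ is a coring over $A=R^0$.
\item The category of $U(R)$-comodules which are finitely generated and projective over $A$ is isomorphic to the category of integrable $\ZZ$-connections $E\ot R$, with $E$ finitely generated projective and concentrated in degree zero, and closed degree-zero morphisms.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For an $A$-coring $C$, let $\mathrm{Tw}(C)$ be the set of bimodule maps $\tau:C\to R^1$ such that $\pa\tau=\eps$ and $\tau(c\sw1)\tau(c\sw2)=0$. Colimits of $A$-corings are formed in bimodules, and each of the two conditions is an equality of bimodule maps with domain $C$. Hence $\mathrm{Tw}$ takes colimits to limits. The category of $A$-corings is locally presentable \cite{Por}, so such a functor is representable by the special adjoint functor theorem. Let $\tau_R\in\mathrm{Tw}(U(R))$ be a universal element.

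Let $C'$ be an $A'$-coring and fix an algebra map $f_0:A'\to A$. Form the base extension $C=A\ot_{A'}C'\ot_{A'}A$, an $A$-coring. Extension of bimodule maps identifies the morphisms $Q(C')\to R$ over $f_0$ with $\mathrm{Tw}(C)$. It also identifies the morphisms $C'\to U(R)$ over $f_0$ with the $A$-coring maps $C\to U(R)$. So composition with $\tau_R$ is a bijection $\crg(C',U(R))\to\Ch(Q(C'),R)$.

(2) Let $E^*=\Hom_A(E,A)$ and let $(e_i,\chi_i)$ be a dual basis. Consider the comatrix coring $C_E=E^*\ot_\KK E$ of \cite{EG}, with
$$
\Delta(\chi\ot e)=\sum_i(\chi\ot e_i)\ot(\chi_i\ot e),\qquad\eps(\chi\ot e)=\chi(e).
$$
For every bimodule $L$, the formula $\hat t(e)=\sum_ie_i\ot t(\chi_i\ot e)$ is a bijection from bimodule maps $t:C_E\to L$ to $A$-linear maps $\hat t:E\to E\ot L$. It is natural in $L$, takes $\eps$ to $\id_E$, and takes $(t\ot t)\Delta$ to $(\hat t\ot L)\hat t$.

Consequently, coactions of $U(R)$ on $E$ correspond to $A$-coring maps $C_E\to U(R)$, and integrable connections on $E$ correspond to elements of $\mathrm{Tw}(C_E)$. By universality, $\varrho\mapsto(E\ot\tau_R)\varrho$ is a bijection from coactions to integrable connections.

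This bijection respects direct sums and transport of structure along $A$-linear automorphisms. For either kind of structure, an $A$-linear map $f:E\to E'$ is a morphism exactly when the automorphism $(e,e')\mapsto(e,e'+f(e))$ preserves the direct sum structure on $E\oplus E'$. Hence the morphisms agree as well.
\end{proof}

\begin{example}
The counit of $U(R)$ need not be surjective when $R$ is acyclic. The curved algebra $(\KK[\gamma],0,\gamma)$ corresponds to the polynomial algebra $R=\KK[x]$ with $\pa x=1$. Any $\tau\in\mathrm{Tw}(C)$ has the form $\tau(c)=\eps(c)x$, and then $\eps(c)x^2=0$. Hence $\eps=0$, which forces $C=0$. Thus $U(R)=0$.
\end{example}

\section{Comodules and integrable connections}

In this section all integrable $\ZZ$-connections are described, up to homotopy, by complexes of comodules. From now on $C$ is an arbitrary $A$-coring and $R=Q(C)$.

\begin{lemma}\label{lem.gamma}
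For a curved module $P$ and a morphism $f$, put $\Gamma P=\ker\pa$ and
$$
D(n\ot c)=\rho(n)\eps(c)-(-1)^{|n|}nc,\qquad (\Gamma f)(n\ot c)=f(n)\eps(c).
$$
Then $\Gamma$ is a differential graded functor from $\Cur(R)$ to complexes in $\Kl_C$. Every such complex is isomorphic to some $\Gamma P$. Absolutely $A$-acyclic modules are sent to contractible complexes.
\end{lemma}
\begin{proof}
By \eqref{sigma}, $D$ takes values in $\ker\pa$. After identifying $\ker\pa$ with $\overline P$ by $\sigma$, it becomes
\begin{equation}\label{D}
D(n\ot c)=-(-1)^{|n|}nc,\qquad n\in\overline P .
\end{equation}
For any graded $A$-module, \eqref{D} matches degree-one endomorphisms in $\Kl_C$ with graded $T_A(C)$-module structures. The condition $D\circ D=0$ then reads $(nc\sw1)c\sw2=0$. So complexes in $\Kl_C$ are the same as graded $R$-modules. Hence $\Gamma P$ is a complex, and every complex arises in this way by Lemma~\ref{lem.bar}(1).

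Clearly $\Gamma$ preserves composition. For $f$ of degree $k$, $R$-linearity gives
$$
D(f(n)\ot c)-(-1)^kf(D(n\ot c))=(df)(n)\eps(c),
$$
that is, $d\Gamma f=\Gamma df$. Finally, $\Gamma$ takes an $A$-split exact sequence to a degreewise split sequence of complexes in $\Kl_C$, and the total complex of the latter is contractible.
\end{proof}

We write $GP=\Gamma P\ot C$ for the associated complex of comodules.

\begin{proposition}\label{prop.F}
\begin{enumerate}
\item For a complex of comodules $(M,\varrho,\delta)$, the formula
$$
\rho(m\ot r)=\delta m\ot r+(-1)^{|m|}m\sw0\ot m\sw1r
$$
defines an integrable $\ZZ$-connection $FM=M\ot R$. Every integrable $\ZZ$-connection with $\rho(M\ot1)\subseteq M\ot(R^0\oplus R^1)$ is of this form.
\item With $Fg=g\ot R$, the assignment $F$ is a differential graded functor to $\Cur(R)$, left adjoint to $G$.
\end{enumerate}
\end{proposition}
\begin{proof}
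(1) Define $\rho$ by the given formula from arbitrary $A$-linear maps $\delta$ and $\varrho$ of the appropriate degrees. Since $\pa\rho(m\ot1)=m\sw0\eps(m\sw1)\ot1$, the condition $\pa\rho+\rho\pa=\id$ is counitality of $\varrho$.

The vanishing of the components of $\rho^2(m\ot1)$ in $M\ot R^0$ and $M\ot R^1$ means that $\delta^2=0$ and $\varrho\delta=(\delta\ot C)\varrho$. The remaining component is the image $z$ of $(\varrho\ot C)\varrho(m)$ in $M\ot R^2$. For counital $\varrho$, the bijection $M\ot\theta_1$ takes $(\varrho\ot C)\varrho(m)$ to $(z,\varrho(m))$, and $(M\ot\Delta)\varrho(m)$ to $(0,\varrho(m))$. So $z=0$ for all $m$ exactly when $\varrho$ is coassociative.

(2) For a colinear $g$, the coaction terms in $dFg$ cancel, so $dFg=Fdg$. Restriction to $M\ot1$ identifies morphisms $f:FM\to P$ of degree $k$ with $A$-linear maps $f_0:M\to\ker\pa$ of degree $k$. By \eqref{cofree}, these correspond to colinear maps $\varphi=(f_0\ot C)\varrho:M\to GP$. This natural bijection preserves differentials, because
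\begin{align*}
(df)_0(m)&=\rho f_0(m)-(-1)^kf_0(\delta m)-(-1)^{k+|m|}f_0(m\sw0)m\sw1\\
&=D(f_0(m\sw0)\ot m\sw1)-(-1)^kf_0(\delta m)\\
&=(\id\ot\eps)(d\varphi)(m).\qedhere
\end{align*}
\end{proof}

If $\eps(x)=1$, Lemma~\ref{lem.dict} turns $FM$ into the $\ZZ$-connection of \cite[Proposition~3.4]{Brz}. The key step is to recognise $\overline{FGP}$ as a relative syzygy of $\overline P$. This is done by the usual calculus of free derivatives, followed by the argument of Schanuel's lemma.

\begin{proposition}\label{prop.counit}
The counit $\kappa:FGP\to P$ has absolutely $A$-acyclic cone for every curved module $P$. It is a homotopy equivalence if $P$ is an integrable $\ZZ$-connection.
\end{proposition}
\begin{proof}
Put $N=\overline P$. By \eqref{D}, we have $FGP=N\ot C\ot R$, with the middle factor in degree zero, and
\begin{align*}
\rho(n\ot c\ot r)&=(-1)^{|n|}\big(n\ot c\sw1\ot c\sw2r-nc\sw1\ot c\sw2\ot r\big),\\
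\kappa(n\ot c\ot r)&=\sigma(n)\eps(c)r .
\end{align*}
Let $W=\overline{FGP}$, with classes written in square brackets, and let $\mu:N\ot R\to N$ be the action. We claim that the $R$-linear map of degree one
$$
v:W\to N\ot R,\qquad[n\ot c\ot r]\mapsto(-1)^{|n|}(n\ot cr-nc\ot r),
$$
is injective with image $\ker\mu$.

The map is well defined. Indeed, as $c\sw1c\sw2=0$, its value on $\rho(n\ot c\ot r)$ is $-nc\sw1\ot c\sw2r+nc\sw1\ot c\sw2r=0$. Clearly $\mu v=0$. Define $w:N\ot T_A(C)\to W$ by $w(n\ot1)=0$ and
$$
w(n\ot c_1\cdots c_l)=\sum_{i=1}^l(-1)^{|n|+i-1}[nc_1\cdots c_{i-1}\ot c_i\ot c_{i+1}\cdots c_l].
$$
Substitute $\Delta(c)$ for $c_j\ot c_{j+1}$. The terms with $i\ne j,j+1$ vanish because $c\sw1c\sw2=0$. The other two add up to the class of $\rho(nc_1\cdots c_{j-1}\ot c\ot c_{j+2}\cdots c_l)$, which is zero. So $w$ descends to $N\ot R$. Cancelling terms in pairs gives
$$
wv=\id_W,\qquad vw(n\ot r)=n\ot r-nr\ot1,
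$$
and the claim follows.

Next, consider the $R$-linear maps
$$
\pi:N\ot R\to P,\quad n\ot r\mapsto\sigma(n)r,\qquad\iota=\rho\sigma:N\to P .
$$
The map $\pi$ lifts $\mu$, and $\iota$ is injective with image $\rho P$. By \eqref{sigma},
$$
\pi v[n\ot c\ot r]=(-1)^{|n|}\big(\sigma(n)c-\sigma(nc)\big)r=\iota(n\eps(c)r),
$$
so $\pi v=\iota\overline\kappa$. We obtain a complex of graded $R$-modules
$$
0\to W\xrightarrow{(\overline\kappa,\,v)}N\oplus(N\ot R)[1]\xrightarrow{(\iota,\,-\pi)}P[1]\to0 .
$$
The first map is injective since $v$ is. The second has the $A$-linear section $\sigma(n)+\iota(n')\mapsto(n',-n\ot1)$. If $\iota(n)=\pi(t)$, then $\mu(t)=0$. Hence $t=v(y)$ for some $y\in W$, and $n=\overline\kappa(y)$ by the injectivity of $\iota$.

The sequence is therefore $A$-split exact. Both $(N\ot R)[1]$ and $P[1]$ are chain modules, and $P[1]=M[1]\ot R$ if $P=M\ot R$. Both assertions now follow from Lemma~\ref{lem.test}(a).
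\end{proof}

\begin{theorem}\label{thm.con}
Let $C$ be any $A$-coring.
\begin{enumerate}
\item The functor $\Gamma:\Ho\Cur(R)\to\bK(\Kl_C)$ has a fully faithful left adjoint, and it restricts to an equivalence $\Ho\Con(R)\simeq\bK(\Kl_C)$.
\item The functor $F$ induces a triangulated equivalence $\bD^{\rm co}(C|A)\simeq\Ho\Con(R)$, with inverse induced by $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Since $\Kl_C\to\Com_C$ is fully faithful, Proposition~\ref{prop.F} shows that $X\mapsto F(X\ot C)$ is left adjoint to $\Gamma$, with counit $\kappa$. By Proposition~\ref{prop.counit} and Lemma~\ref{lem.gamma}, $\Gamma\kappa$ is invertible in $\bK(\Kl_C)$. The triangle identity then shows that the unit is invertible at each $\Gamma P$, hence at every object. So the left adjoint is fully faithful. Its values are integrable $\ZZ$-connections, and each integrable $\ZZ$-connection is in its essential image by Proposition~\ref{prop.counit}.

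(2) The functor $F:\bK(\Com_C)\to\Ho\Con(R)$ has the right adjoint $G$, and the counit is invertible. Hence $F$ induces an equivalence from the Verdier quotient by $\ker F$. It remains to identify this kernel, for which we adapt a resolution argument of \cite[Section~3]{Pos:two}.

By adjunction, $M\in\ker F$ exactly when the complex of colinear maps $M\to GP$ is acyclic for all $P$. This condition is stable under cones and direct sums. By \eqref{cofree}, it holds for total complexes of $A$-split short exact sequences. So $\ker F$ contains all $A$-coacyclic complexes.

Given any complex $M$, put $M_0=M$ and $J_n=M_n\ot C$, and let $M_{n+1}$ be the cokernel of $\varrho:M_n\to J_n$. The sequences $0\to M_n\to J_n\to M_{n+1}\to0$ are $A$-split exact. For $n\ge1$, let $S_n$ be the total complex of
$$
M\to J_0\to\dots\to J_{n-1}\to M_n .
$$
The complex $S_1$ is $A$-coacyclic. Each inclusion $S_n\subseteq S_{n+1}$ is $A$-split, with quotient a shifted cone of $\id_{M_{n+1}}$. So all $S_n$ are $A$-coacyclic. Their union $S$ is $A$-coacyclic too, because the telescope sequence
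$$
0\to\bigoplus_nS_n\to\bigoplus_nS_n\to S\to0
$$
is $A$-split exact. A section is obtained by choosing a complement of each $S_n$ in $S_{n+1}$.

Up to a shift, $S$ is the cone of a map $M\to J$, where $J$ is the direct sum totalisation of $J_0\to J_1\to\cdots$. As $-\ot C$ preserves direct sums, $J$ comes from a complex in $\Kl_C$. If $M\in\ker F$, then $J\in\ker F$, so $J$ is contractible by (1). Hence $M$ is $A$-coacyclic.
\end{proof}

\begin{corollary}\label{cor.strict}
Every integrable $\ZZ$-connection over a semi-free curved differential graded algebra $(B,d,\gamma)$ is naturally homotopy equivalent to an integrable $\ZZ$-connection $M\ot B$ whose covariant derivative maps $M$ into $M\ot(B^0\oplus B^1)$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm.main} and Lemma~\ref{lem.dict}, and take $\kappa:FGP\to P$.
\end{proof}

\begin{example}
Corollary~\ref{cor.strict} fails without semi-freeness. Let $\KK$ be a field and $B=\KK[u]/(u^2)$, with $|u|=2$, $d=0$ and $\gamma=0$. Since $B^1=0$, a connection as in the corollary has cohomology $H(M)\ot B$, which is a free $B$-module. Now take the connection with basis $e_0,e_1$, where $|e_i|=i$, and covariant derivative $e_1\mapsto e_0u$, $e_0\mapsto0$. Its cohomology has basis $e_0,e_1u$ and is annihilated by $u$, so it is not free.
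\end{example}

\section{Contramodules and integrable divergences}

We now prove the corresponding statements for contramodules, and then combine the two halves.

For a curved module $P$, the $R$-submodule $\rho P$ is a complex in $\Kl_C$ by formula \eqref{D}. The map $\rho$ gives natural isomorphisms $\overline P\cong(\rho P)[1]$ of $R$-modules and $\Gamma P\cong(\rho P)[1]$ of complexes. Hence
$$
G'P=\Hom_A(C,\rho P)\cong\Hom_A(C,\Gamma P)[-1]
$$
defines a triangulated functor $\Ho\Cur(R)\to\bK(\Ctr_C)$.

\begin{proposition}\label{prop.F'}
\begin{enumerate}
\item For a complex of contramodules $(M,\alpha,\delta)$, the formula
$$
(\rho\xi)(r)=\delta(\xi(r))+(-1)^{|\xi|+|r|}\alpha\big(c\mapsto\xi(rc)\big)
$$
defines an integrable $\ZZ$-divergence $F'M=\Hom_A(R,M)$. Every integrable $\ZZ$-divergence for which $(\rho\xi)(1)$ depends only on the restriction of $\xi$ to $R^0\oplus R^1$ is of this form.
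\item With $(F'g)(\xi)=g\circ\xi$, the assignment $F'$ is a differential graded functor. The induced functor $\bK(\Ctr_C)\to\Ho\Cur(R)$ is right adjoint to $G'$.
\end{enumerate}
\end{proposition}
\begin{proof}
An $R$-linear map $f$ into $\Hom_A(R,M)$ is the same as an $A$-linear map $f_1$ into $M$, by $f(p)(r)=f_1(pr)$. Note also that $(\pa\xi)(1)=0$.

(1) The $R$-linear maps $\rho$ of degree one with the stated dependence on $\xi$ are exactly those given by the formula, for arbitrary $A$-linear $\delta$ and $\alpha$. We have $((\pa\rho+\rho\pa)\xi)(1)=\alpha(\xi(1)\eps)$. So $\pa\rho+\rho\pa=\id$ is the first contramodule axiom. Next,
\begin{align*}
(\rho^2\xi)(1)={}&\delta^2\xi(1)+(-1)^{|\xi|}\big(\delta\alpha(\xi|_C)-\alpha(\delta\circ\xi|_C)\big)\\
&+\alpha\big(c\mapsto\alpha(c'\mapsto\xi(cc'))\big).
\end{align*}
The three terms involve independent components of $\xi$. Their vanishing means that $\delta^2=0$, that $\delta$ commutes with $\alpha$, and that the second contramodule axiom holds for all $\zeta$ which factor through $R^2$.

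For those $\zeta$ which factor through $C\ot\eps$, the second axiom follows from the first. As $\theta_1$ is bijective, every $\zeta$ is a sum of maps of these two kinds. This proves both assertions.

(2) For a contramodule map $g$, the terms of $dF'g$ containing $\alpha$ cancel, so $dF'g=F'dg$. An $R$-linear map $f:P\to F'M$ of degree $k$ is a morphism exactly when $f_1\pa=0$. Since $P=\pa P\oplus\rho P$, morphisms correspond to $A$-linear maps $g=f_1|_{\rho P}:\rho P\to M$. By \eqref{free}, these correspond to contramodule maps $\varphi:G'P\to M$. For $n\in\rho P$,
$$
(df)_1(n)=\delta g(n)+(-1)^{|n|+k}\alpha\big(c\mapsto g(nc)\big)=(d\varphi)(n\eps).
$$
We thus have an isomorphism of complexes, natural for closed degree-zero morphisms. Taking $H^0$ gives the adjunction.
\end{proof}

When $\eps$ is surjective, $F'$ is the construction of \cite[Proposition~4.6]{Brz}, up to a shift and sign conventions.

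\begin{proposition}\label{prop.unit}
The unit $\eta:P\to F'G'P$ has absolutely $A$-acyclic cone for every curved module $P$. It is a homotopy equivalence if $P$ is an integrable $\ZZ$-divergence.
\end{proposition}
\begin{proof}
Put $N=\rho P$. Identify $F'G'P$ with $\Hom_A(R\ot C,N)$, where the factor $C$ has degree zero. Then
\begin{align*}
(\rho\zeta)(r\ot c)&=(-1)^{|\zeta|+|r|}\big(\zeta(rc\sw1\ot c\sw2)-\zeta(r\ot c\sw1)c\sw2\big),\\
\eta(n)(r\ot c)&=nr\eps(c)\qquad(n\in N).
\end{align*}
Let $W$ be the kernel of $\rho$ on $F'G'P$. Define an $R$-linear map of degree one
$$
v:\Hom_A(R,N)\to W,\qquad(v\xi)(r\ot c)=(-1)^{|\xi|+|r|}\big(\xi(rc)-\xi(r)c\big).
$$
It does land in $W$, since both $(v\xi)(rc\sw1\ot c\sw2)$ and $(v\xi)(r\ot c\sw1)c\sw2$ are equal to $(-1)^{|\xi|+|r|}\xi(rc\sw1)c\sw2$. Its kernel consists of the $R$-linear maps, that is, the maps $r\mapsto nr$ with $n\in N$.

To see that $v$ is surjective, take $\zeta\in W$ of degree $k+1$. Define $\xi$ on $T_A(C)$ by $\xi|_A=0$ and
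$$
\xi(c_1\cdots c_l)=\sum_{i=1}^l(-1)^{k+i-1}\zeta(c_1\cdots c_{i-1}\ot c_i)\,c_{i+1}\cdots c_l .
$$
If $\Delta(c)$ is substituted for $c_j\ot c_{j+1}$, the terms with $i\neq j,j+1$ vanish, and the other two cancel because $\rho\zeta=0$. So $\xi$ descends to $R$. It satisfies $\xi(rc)-\xi(r)c=(-1)^{k+|r|}\zeta(r\ot c)$, that is, $v\xi=\zeta$.

Now define the $R$-linear map $\pi:P\to\Hom_A(R,N)$ by $\pi(p)(r)=\rho\pa(pr)$. For $n\in N$ we have $\pi(n)(r)=nr$, so $\pi(N)=\ker v$. The Leibniz rule gives
$$
(v\pi p)(r\ot c)=(-1)^{|p|+|r|}\rho\big(\pa(prc)-\pa(pr)c\big)=\rho(p)r\eps(c),
$$
so $v\pi=\eta\rho$. We obtain a complex of graded $R$-modules
$$
0\to P\xrightarrow{(\rho,\,\pi)}N[1]\oplus\Hom_A(R,N)\xrightarrow{(\eta,\,-v)}W[1]\to0 .
$$
The second map is surjective since $v$ is. The first has the $A$-linear retraction $(n,\xi)\mapsto\pa n+\xi(1)$. Suppose that $\eta(n)=v\xi$, and write $n=\rho p$. Then $\xi-\pi p=\pi n'$ for some $n'\in N$, and $(n,\xi)$ is the image of $p+n'$.

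The sequence is therefore $A$-split exact. Since $N[1]\cong\overline P$ and $W[1]\cong\overline{F'G'P}$ naturally, Lemma~\ref{lem.test}(b) completes the proof.
\end{proof}

\begin{theorem}\label{thm.div}
Let $C$ be any $A$-coring.
\begin{enumerate}
\item The functor $\Gamma:\Ho\Cur(R)\to\bK(\Kl_C)$ has a fully faithful right adjoint, and it restricts to an equivalence $\Ho\Div(R)\simeq\bK(\Kl_C)$.
\item The functor $F'$ induces a triangulated equivalence $\bD^{\rm ctr}(C|A)\simeq\Ho\Div(R)$, with inverse induced by $G'$. In particular, every integrable $\ZZ$-divergence is homotopy equivalent to one defined by a complex of contramodules.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Proposition~\ref{prop.F'}, the functor $X\mapsto F'\Hom_A(C,X)$ is right adjoint to $P\mapsto\Gamma P[-1]$, with unit $\eta$. By Proposition~\ref{prop.unit} and Lemma~\ref{lem.gamma}, $\Gamma\eta$ is invertible. The triangle identity and the essential surjectivity of $\Gamma$ show that the counit is invertible. So the right adjoint is fully faithful. By Proposition~\ref{prop.unit}, its image consists, up to homotopy equivalence, of all integrable $\ZZ$-divergences.

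(2) The functor $F':\bK(\Ctr_C)\to\Ho\Div(R)$ has a left adjoint with invertible unit. It therefore suffices to identify $\ker F'$. This kernel consists of those $M$ for which the complex of contramodule maps $G'P\to M$ is acyclic for all $P$. It is closed under products, and so by \eqref{free} it contains all $A$-contraacyclic complexes.

Conversely, put $M_0=M$ and $J_n=\Hom_A(C,M_n)$, and let $M_{n+1}$ be the kernel of the $A$-split epimorphism $\alpha:J_n\to M_n$. For $n\geq 1$, let $S_n$ be the total complex of
$$
M_n\to J_{n-1}\to\dots\to J_0\to M .
$$
The complex $S_1$ is $A$-contraacyclic, and the maps $S_{n+1}\to S_n$ are $A$-split epimorphisms with contractible kernels. So all $S_n$ are $A$-contraacyclic. The same holds for $S=\varprojlim S_n$, by the $A$-split exact sequence $0\to S\to\prod_nS_n\to\prod_nS_n\to0$.

Now $S$ is the cone of a map $J\to M$, where $J$ is the product totalisation of $\cdots\to J_1\to J_0$. As $\Hom_A(C,-)$ preserves products, $J$ comes from a complex in $\Kl_C$. If $M\in\ker F'$, then $J\in\ker F'$, so $J$ is contractible by (1). Hence $M$ is $A$-contraacyclic.
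\end{proof}

\begin{theorem}\label{thm.all}
For every $A$-coring $C$ and $R=Q(C)$, each of the triangulated categories
$$
\bD^{\rm co}(C|A),\quad\Ho\Con(R),\quad\bD^{\rm abs}(R|A),\quad\Ho\Div(R),\quad\bD^{\rm ctr}(C|A)
$$
is equivalent to $\bK(\Kl_C)$. In particular, over every semi-free curved differential graded algebra, integrable $\ZZ$-connections and integrable $\ZZ$-divergences have equivalent homotopy categories.
\end{theorem}
\begin{proof}
In view of Theorems~\ref{thm.con} and \ref{thm.div}, only $\bD^{\rm abs}(R|A)$ remains. Since $\Gamma$ has a fully faithful adjoint, it induces an equivalence from the Verdier quotient by $\ker\Gamma$. This kernel contains the absolutely $A$-acyclic modules by Lemma~\ref{lem.gamma}. Conversely, if $\Gamma P$ is contractible, then so is $FGP$, and $P$ is absolutely $A$-acyclic by Proposition~\ref{prop.counit}. The last assertion follows from Theorem~\ref{thm.main} and Lemma~\ref{lem.dict}.
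\end{proof}

The usual derived categories can be recovered as well. The \emph{underlying complex} of a connection $P=M\ot R$ is $M=P/PR^{\ge1}$. That of a divergence $P=\Hom_A(R,M)$ is $M=\{\xi\in P\mid\xi R^{\ge1}=0\}$. In both cases the differential is induced by $\rho$.

\begin{corollary}
\begin{enumerate}
\item If $C$ is flat as a left $A$-module, the unbounded derived category of $\Com_C$ is the quotient of $\Ho\Con(R)$ by the connections with acyclic underlying complex.
\item If $C$ is projective as a right $A$-module, the unbounded derived category of $\Ctr_C$ is the quotient of $\Ho\Div(R)$ by the divergences with acyclic underlying complex.
\end{enumerate}
\end{corollary}
\begin{proof}
Under these hypotheses the respective categories are abelian, and exactness is detected on $A$-modules. Taking the underlying complex is a differential graded functor, whose composite with $F$ or $F'$ is the forgetful functor. So the preimages of the stated thick subcategories under the Verdier localisations $F$ and $F'$ consist exactly of the acyclic complexes.
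\end{proof}

\begin{example}
Let $E$ be a finitely generated projective $A$-module, let $S$ be a subalgebra of $\mathrm{End}_A(E)$, and let $C=E^*\ot_SE$ be the comatrix coring \cite{EG}. Its counit is surjective only when $E$ is a generator. The comonad $-\ot C$ comes from the adjunction between $-\ot_SE$ and $\Hom_A(E,-)$. Hence $\Kl_C$ is equivalent to the full subcategory $\mathcal S$ of $S$-modules of the form $\Hom_A(E,N)$, and
$$
\Ho\Con(Q(C))\simeq\bK(\mathcal S)\simeq\Ho\Div(Q(C)).
$$
If $S=\mathrm{End}_A(E)$, then $\Hom_A(E,L\ot_SE)\cong L$ for all $L$, so $\mathcal S$ is the category of all $S$-modules, whether or not $E$ is a generator.

If $E=A$, then $C=A\ot_SA$, and $T(C,1\ot1)$ is the algebra of universal differential forms on $A$ relative to $S$. Thus, for any extension $S\subseteq A$, flat or not, the homotopy category of integrable $\ZZ$-connections for this calculus is that of complexes of $S$-modules whose terms are restrictions of $A$-modules.
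\end{example}

\end{document}
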